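\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\spm}{\mathsf{SPM}}
\newcommand{\ap}{\mathsf{AP}}
\newcommand{\C}{\mathcal{C}^*}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rr}{\overline{r}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A Short Proof of the Tight Revenue Gap of Anonymous Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A seller offers one item to buyers with independent regular values. Jin, Lu, Tang and Xiao proved that {\sf Sequential Posted-Pricing} ($\spm$) earns at most $\C\approx2.62$ times as much as {\sf Anonymous Pricing} ($\ap$), and that this constant is tight. We give a short proof of their theorem, which also yields a stronger one.
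\begin{enumerate}
\item $\spm$ vs.\ $\ap$: a tangent-line inequality turns the revenue into a sum with one term per buyer, and we bound that sum directly. The proof, including the matching lower bound, is self-contained and elementary.
\item $\opt$ vs.\ $\ap$: the same two lemmas give the ratio $\C$ for {\sf Myerson Auction} ($\opt$), which previously needed a separate paper. They do so even for quasi-regular buyers, as conjectured by Feng and Jin.
\end{enumerate}

\section{Introduction}

How much can a seller gain by quoting different prices to different buyers? For a single item and independent regular values, the main theorem of \citet{JLTX} gives the exact answer, a factor of $\C\approx2.62$. Their proof follows the method of \citet{AHNPY}. It modifies an instance repeatedly, checking each time that the revenue does not fall, until the instance can be compared with a continuum of infinitesimal buyers.

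Much of that work arises because the buyers interact: an offer earns money only if all earlier offers were declined. We remove this interaction at the outset. The revenue is at most a concave functional of the buyers' total \emph{odds} of accepting, so it lies below the tangent to that functional at the worst-case instance. The tangent is additive over buyers, and it loses nothing in the worst case.

\subsection{Our Results}

\noindent{\bf SPM vs.\ AP.}
Section~\ref{sec:spm} proves both directions of Theorem~1 of \citet{JLTX}. The upper bound consists of the tangent inequality (Lemma~\ref{lem:tangent}) and an estimate for the resulting sum (Lemma~\ref{lem:sum}). The lower bound is one Riemann sum. The results of that paper on anonymous reserves are separate, and we do not treat them.

\medskip\noindent{\bf OPT vs.\ AP.}
\citet{JLQTX} later showed that $\opt\le\C\cdot\ap$ for regular buyers. Their proof deforms all the distributions simultaneously, guided by a potential function. \citet{FJ} considered the larger class of quasi-regular buyers. They extended the $\spm$ bound to it, bounded the $\opt$ ratio by about $3.61$, and conjectured that this ratio is also $\C$. Section~\ref{sec:opt} derives the conjecture, and hence the regular case, from our two lemmas and Myerson's revenue formula. We know of no earlier proof of the conjecture.

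\subsection{Comparison with Previous Proofs}

The simplest earlier proof of Theorem~\ref{thm:spm} that we know is the original one. The table lists its parts, numbered as in the full version of \citet{JLTX}, and what becomes of each.

\begin{center}\small
\begin{tabular}{|l|l|}
\hline
Original proof & This proof\\
\hline\hline
Optimal mechanisms for triangular instances (Lemma 1) & not needed\\
Reduction to triangular instances (Lemma 2) & the chord inequality, Lemma~\ref{lem:chord}\\
Merging buyers with equal prices (Lemma 10) & not needed\\
Inserting a buyer with infinite price (Lemma 11) & comparing two quadratics, \eqref{eq:quad}\\
Making every constraint tight (Lemma 3) & not needed\\
Comparison with the continuum (Lemma 4, Facts 2 and 3) & Lemma~\ref{lem:tangent}, Fact~\ref{fact}.3 and \eqref{eq:strip}\\
Truncation and limits for the lower bound (Lemmas 5 and 6) & Fatou's lemma\\
\hline
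\end{tabular}
\end{center}

Several ingredients are inherited. Three ideas come from \citet{AHNPY} and are also used by \citet{JLTX}: bounding a revenue curve by a chord, setting aside one unit of revenue, and relaxing the constraint by Bernoulli's inequality. The functions $\R$ and $\Q$ and the limiting worst-case instance are due to \citet{JLTX}. The case $t=1$ of our Fact~\ref{fact}.3 also occurs inside the proof of their Fact~2. What is new is the linearization and the additive inequality of Lemma~\ref{lem:sum}, which together make the other steps unnecessary.

\subsection{Further Related Work}

The study of simple versus optimal auctions was promoted by \citet{HR}. \citet{AHNPY} proved the bound $e\approx2.72$ for $\ap$ against the ex-ante relaxation of $\opt$. Lemma~\ref{lem:tangent} adapts the classical proof of majorization inequalities by a tangent line and summation by parts \citep[see][]{MOA}.

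\section{Notation and Preliminaries}

\subsection{Distribution Families}

There are $n$ buyers with independent values $b_1,\dots,b_n\ge0$. A buyer accepts a price equal to her value, so we write $F_i(p)=\Pr\{b_i<p\}$. When $F_i(p)>0$, her \emph{odds} of accepting $p$ are
\[
\omega_i(p)=\frac{1-F_i(p)}{F_i(p)}.
\]
For $q\in(0,1]$, let $V_i(q)$ be the largest price she accepts with probability at least $q$. Her \emph{revenue-quantile curve} is $r_i(q)=qV_i(q)$, and $F_i$ is \emph{regular} if $r_i$ is concave. We use regularity only through the following consequence.

\begin{lemma}\label{lem:chord}
If $F_i$ is regular, $p\le v$ and $F_i(p)>0$, then $p\,\omega_i(p)\ge v\,\omega_i(v)$.
\end{lemma}

\begin{proof}
Let $q=1-F_i(v)$, which we may assume is positive. Take $u$ with $1-F_i(p)<u<1$. Then $u>q$, $V_i(u)\le p$ and $V_i(q)\ge v$. Since $r_i$ is concave and $r_i(1)\ge0$,
\[
\frac{pu}{1-u}\ge\frac{r_i(u)}{1-u}\ge\frac{r_i(q)}{1-q}\ge\frac{vq}{1-q}.
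\]
Now let $u$ decrease to $1-F_i(p)$.
\end{proof}

\subsection{Mechanisms}

\noindent{\bf Anonymous Pricing.}
A common price $p$ earns $\ap(p)=p\big(1-\prod_iF_i(p)\big)$, and $\ap=\sup_p\ap(p)$.

\medskip\noindent{\bf Sequential Posted-Pricing.}
The seller fixes an order and a price $v_i$ for each buyer $i$. The first buyer with $b_i\ge v_i$ takes the item and pays $v_i$. We write $\spm$ for the supremum of the expected revenue over all orders and prices.

\medskip\noindent{\bf Myerson Auction.}
We write $\opt$ for the supremum of the expected revenue over all Bayesian incentive-compatible, individually rational mechanisms. It is used only in Section~\ref{sec:opt}.

\section{Sequential Posted-Pricing vs.\ Anonymous Pricing}\label{sec:spm}

The ratio $\spm/\ap$ is defined when $0<\ap<\infty$, and rescaling the values does not change it. We may therefore assume $\ap=1$. Prices $p\le1$ cannot earn more than $1$, so the inequality $\ap\le1$ is equivalent to
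\begin{equation}\label{eq:C}\tag{C}
\prod_{i=1}^n\big(1+\omega_i(p)\big)=\prod_{i=1}^n\frac1{F_i(p)}\le\frac{p}{p-1}
\qquad\text{for all }p>1.
\end{equation}
In particular, all odds are finite at prices above $1$.

\begin{theorem}[\citealp{JLTX}]\label{thm:spm}
Over all instances with finitely many independent regular buyers, the supremum of $\spm/\ap$ is
\[
\C=2+\int_1^\infty\big(1-e^{-\Q(x)}\big)\dd x\approx2.6202,
\]
where $\Q(p)=-\ln(1-p^{-2})-\frac12\sum_{k\ge1}k^{-2}p^{-2k}$.
\end{theorem}

\noindent{\bf Proof Overview.}
Section~\ref{sec:lin} reduces the upper bound to estimating $\sum_{i:v_i>t}(v_i-t)\,\omega_i(v_i)$ for each threshold $t>1$ separately. Section~\ref{sec:sum} bounds this sum by $1+\int_t^\infty\Q$. Section~\ref{sec:lower} gives matching instances.

We need three properties of $\Q$ and the companion function $\R(p)=-p\ln(1-p^{-2})$. Appendix~\ref{app:fact} reads them off the power series.

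\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item $\Q$ and $\R$ are decreasing bijections from $(1,\infty)$ to $(0,\infty)$, and $\Q$ is integrable.
\item Let $\rho=\R^{-1}$. For $t>1$, put $w_t(m)=1-t/\rho(m)$, which is positive on $(0,\R(t))$. Then
\[
\Q(t)=\int_0^{\R(t)}\frac{\dd m}{\rho(m)}
\qquad\text{and}\qquad
\int_t^\infty\Q(x)\dd x=\int_0^{\R(t)}w_t(m)\dd m.
\]
\item The function $e^m w_t(m)$ is non-increasing on $(0,\R(t))$.
\end{enumerate}
\end{fact}

\subsection{Upper-Bound Analysis I: Linearization}\label{sec:lin}

\begin{lemma}\label{lem:tangent}
Let $X_1,\dots,X_n$ be independent real random variables, let $c$ be a constant, and put $H(x)=\sum_i\Pr\{X_i>x\}/\Pr\{X_i\le x\}$. Suppose that $H$ is finite on $(1,\infty)$ and
\[
\int_t^\infty H(x)\dd x\le c+\int_t^\infty\Q(x)\dd x\qquad\text{for all }t>1.
\]
Then $\E\max\{1,X_1,\dots,X_n\}\le\C-1+c$.
\end{lemma}

\begin{proof}
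An event with odds $\omega$ fails with probability $1/(1+\omega)\ge e^{-\omega}$. By independence, and then by concavity of $h\mapsto1-e^{-h}$, every $x>1$ satisfies
\begin{equation}\label{eq:tangent}
\Pr\{\max\nolimits_iX_i>x\}\le1-e^{-H(x)}\le1-e^{-\Q(x)}+e^{-\Q(x)}\big(H(x)-\Q(x)\big).
\end{equation}
By Fact~\ref{fact}.1, $e^{-\Q}$ is the CDF of a random variable $T\in(1,\infty)$. Since $\Q$ is integrable on $(1,\infty)$, the hypothesis shows that $H$ is too. Fubini's theorem gives
\[
\int_1^\infty e^{-\Q(x)}\big(H(x)-\Q(x)\big)\dd x=\E\int_T^\infty\big(H(x)-\Q(x)\big)\dd x\le c.
\]
Integrating \eqref{eq:tangent} over $(1,\infty)$ and adding $1$ proves the lemma.
\end{proof}

\subsection{Upper-Bound Analysis II: Summation}\label{sec:sum}

\begin{lemma}\label{lem:sum}
Suppose the buyers are regular and \eqref{eq:C} holds. For every $t>1$ and all prices $v_1,\dots,v_n$,
\[
\sum_{i:\,v_i>t}(v_i-t)\,\omega_i(v_i)\le1+\int_t^\infty\Q(x)\dd x.
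\]
\end{lemma}

\begin{proof}
Discard the buyers with $v_i\le t$, which preserves \eqref{eq:C}, and sort the others so that $v_1\ge\dots\ge v_n>t$. Put $a_i=v_i\,\omega_i(v_i)$, so that the $i$-th summand is $g_i=(1-t/v_i)\,a_i$. For $i\le k$, Lemma~\ref{lem:chord} gives $\omega_i(v_k)\ge a_i/v_k$. Thus \eqref{eq:C} implies
\begin{equation}\label{eq:prod}
\prod_{i\le k}\Big(1+\frac{a_i}{v_k}\Big)\le\frac{v_k}{v_k-1}\qquad\text{for all }k.
\end{equation}
Keeping only the last factor gives $(1-1/v_k)\,a_k\le1$. Hence $g_k\le\min\{1,a_k\}$.

\medskip\noindent\emph{Step 1: set aside the first unit of the sum.}
If $\sum_ig_i\le1$, we are done. Otherwise, let $j$ be the first index with $g_1+\dots+g_j>1$. Put $s=\sum_{i<j}g_i$, and define $\theta\in(0,1]$ by $1-s=(1-\theta)g_j$. From $g_j\le a_j$ we get $s+a_j\ge1+\theta a_j$, and from $g_j\le1$ we get $s\ge\theta$. Also $\sum_{i<j}a_i\ge s$. Comparing coefficients, for all $z\ge0$ we have
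\begin{equation}\label{eq:quad}
\prod_{i\le j}(1+a_iz)\ge(1+sz)(1+a_jz)\ge(1+z)(1+\theta a_jz).
\end{equation}
Write $a'_j=\theta a_j$, and $a'_k=a_k$ for $k>j$. Since $s+g_j=1+\theta g_j$,
\begin{equation}\label{eq:rest}
\sum_ig_i=1+\sum_{k\ge j}(1-t/v_k)\,a'_k.
\end{equation}
For $k\ge j$, use \eqref{eq:quad} with $z=1/v_k$ in \eqref{eq:prod} to get $\prod_{i=j}^k(1+a'_i/v_k)\le(1-v_k^{-2})^{-1}$. Raise this to the power $v_k$. Bernoulli's inequality $(1+a/v_k)^{v_k}\ge1+a$ then yields
\[
L_k:=\sum_{i=j}^k\ln(1+a'_i)\le\R(v_k)<\R(t).
\]

\noindent\emph{Step 2: charge buyer $k$ to the interval $(L_{k-1},L_k)$.}
Set $L_{j-1}=0$. For $k\ge j$ we have $0<L_k\le\R(v_k)$, so $w_t(L_k)\ge1-t/v_k$. By Fact~\ref{fact}.3,
\begin{equation}\label{eq:strip}
\int_{L_{k-1}}^{L_k}w_t(m)\dd m\ge w_t(L_k)\int_{L_{k-1}}^{L_k}e^{L_k-m}\dd m=w_t(L_k)\,a'_k\ge(1-t/v_k)\,a'_k.
\end{equation}
These intervals are disjoint and lie in $(0,\R(t))$. By Fact~\ref{fact}.2, the left sides of \eqref{eq:strip} add up to at most $\int_t^\infty\Q$. Together with \eqref{eq:rest}, this proves the lemma.
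\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spm}, upper bound]
Fix an order and prices $v_i$. Let $X_i=v_i$ if $b_i\ge v_i$, and $X_i=0$ otherwise. The seller collects at most $\max_iX_i$. For these variables, $H(x)=\sum_{i:v_i>x}\omega_i(v_i)$ when $x>1$, so $\int_t^\infty H$ is the sum in Lemma~\ref{lem:sum}. Lemma~\ref{lem:tangent} with $c=1$ bounds the expected revenue by $\C$.
\end{proof}

\subsection{Lower-Bound Analysis}\label{sec:lower}

We discretize the worst case of \citet{JLTX} in equal steps of $\R$, rather than in equal steps of price.

\begin{example}\label{ex}
For a positive integer $N$, let
\[
(v_0,a_0)=(N,1),\qquad(v_i,a_i)=\big(\rho(i/N),\,1/N\big)\quad\text{for }1\le i\le N^2.
\]
Buyer $i$ has $F_i(p)=p/(p+a_i)$ for $0\le p\le v_i$, and $F_i(p)=1$ for $p>v_i$. One last buyer has the deterministic value $1$. The revenue-quantile curves are $\min\{v_iq,\,a_i(1-q)\}$ and $q$, respectively, so all buyers are regular.
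\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:spm}, lower bound]
In Example~\ref{ex}, for $p>1$ at most $N\R(p)$ indices $i\ge1$ have $v_i\ge p$. Therefore
\[
\prod_i\big(1+\omega_i(p)\big)\le\Big(1+\frac1p\Big)\Big(1+\frac1{Np}\Big)^{N\R(p)}\le\Big(1+\frac1p\Big)e^{\R(p)/p}=\frac p{p-1}.
\]
So \eqref{eq:C} holds, and $\ap=\ap(1)=1$.

Offer $v_0,v_1,\dots,v_{N^2}$ in this order, and then offer $1$ to the last buyer. Buyer $0$ pays $N/(N+1)$ in expectation and declines with probability $N/(N+1)$. The later prices decrease, so if she declines, the seller collects the largest acceptable one among them. Hence
\[
\spm\ge\frac N{N+1}\Big(2+\int_1^\infty\big(1-e^{-\Q_N(x)}\big)\dd x\Big),
\qquad
\Q_N(x)=\sum_{i\ge1:\,v_i>x}\ln\Big(1+\frac1{Nv_i}\Big).
\]
Fix $x>1$ and let $N>\R(x)$. The sum runs over $0<i/N<\R(x)$, and its $i$-th term is within $N^{-2}$ of $1/(N\rho(i/N))$. Up to an error of $\R(x)/N$, it is thus a Riemann sum for the bounded monotone function $1/\rho$ on $(0,\R(x))$. By Fact~\ref{fact}.2, $\Q_N(x)\to\Q(x)$. Fatou's lemma gives $\liminf_{N\to\infty}\spm\ge\C$.
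\end{proof}

\section{Myerson Auction vs.\ Anonymous Pricing}\label{sec:opt}

This section is not needed for Theorem~\ref{thm:spm}. It uses one further observation: we may apply Lemma~\ref{lem:sum} with different prices for different thresholds $t$.

Following \citet{FJ}, call $F_i$ \emph{quasi-regular} if $p\,\omega_i(p)$ is non-increasing where it is defined. This is exactly the conclusion of Lemma~\ref{lem:chord}. So regular distributions are quasi-regular, and Lemma~\ref{lem:sum} holds for quasi-regular buyers with the same proof.

Assume again that $\ap=1$, so that $0\le r_i\le1$. The \emph{ironed} curve $\rr_i$ is the pointwise infimum on $[0,1]$ of the affine functions lying above $r_i$. It is non-negative, concave and continuous. We use the revenue formula of \citet{M} in the following form, whose standard derivation is recalled in Appendix~\ref{app:myerson}. As in \citet{JLQTX}, the terms $\rr_i(0)$ account for heavy tails.

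\begin{lemma}[\citealp{M}]\label{lem:myerson}
Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$, and let $X_i=\rr_i'(U_i)$. Then $\opt\le\sum_i\rr_i(0)+\E\max\{0,X_1,\dots,X_n\}$.
\end{lemma}

\begin{theorem}\label{thm:opt}
Over all instances with finitely many independent quasi-regular buyers, the supremum of $\opt/\ap$ is $\C$. The same holds for regular buyers.
\end{theorem}

\begin{proof}
Since $\opt\ge\spm$, Example~\ref{ex} gives the lower bound. For the upper bound, fix $t>1$ and put $c_i=\sup_{v>t}(v-t)\,\omega_i(v)\ge0$. Lemma~\ref{lem:sum} gives $\sum_ic_i\le1+\int_t^\infty\Q$. We claim that
\begin{equation}\label{eq:line}
\rr_i(q)\le tq+c_i(1-q)\qquad\text{for all }q\in[0,1].
\end{equation}
The right side is affine, so it suffices to prove this for $r_i$. That is clear if $v=V_i(q)$ is at most $t$. Otherwise $q\le1-F_i(v)<1$, so $r_i(q)-tq=(v-t)q\le(v-t)\,\omega_i(v)(1-q)\le c_i(1-q)$.

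Take $X_i$ as in Lemma~\ref{lem:myerson}, and let $q_i=\Pr\{X_i>t\}$. Since $\rr_i'$ is non-increasing, \eqref{eq:line} gives
\[
\int_t^\infty\Pr\{X_i>x\}\dd x=\rr_i(q_i)-\rr_i(0)-tq_i\le\big(c_i-\rr_i(0)\big)(1-q_i).
\]
This forces $q_i<1$, as otherwise the left side is positive and the right side is zero. For $x\ge t$ we have $\Pr\{X_i\le x\}\ge1-q_i$. So the function $H$ of Lemma~\ref{lem:tangent} is finite on $[t,\infty)$, and
\[
\int_t^\infty H(x)\dd x\le\sum_i\big(c_i-\rr_i(0)\big)\le1-\sum_i\rr_i(0)+\int_t^\infty\Q(x)\dd x.
\]
This holds for every $t>1$, so Lemma~\ref{lem:tangent} applies with $c=1-\sum_i\rr_i(0)$. Lemma~\ref{lem:myerson} then gives $\opt\le\C$.
\end{proof}

\section{Conclusions}

One additive inequality, Lemma~\ref{lem:sum}, gives the tight upper bound for each of the four gaps below.

\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
Setting & Comparison & Earlier result & Ratio proved here\\
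\hline\hline
Regular & $\spm$ vs.\ $\ap$ & $\C$ \citep{JLTX} & $\C$\\
Regular & $\opt$ vs.\ $\ap$ & $\C$ \citep{JLQTX} & $\C$\\
Quasi-regular & $\spm$ vs.\ $\ap$ & $\C$ \citep{FJ} & $\C$\\
Quasi-regular & $\opt$ vs.\ $\ap$ & between $\C$ and about $3.61$ \citep{FJ} & $\C$\\
\hline
\end{tabular}
\end{center}

It would be interesting to know whether a similar linearization can determine the gap between $\opt$ and the second-price auction with an anonymous reserve.

\appendix

\section{Mathematical Facts}\label{app:fact}

\begin{proof}[Proof of Fact~\ref{fact}]
For $p>1$ we have $\R(p)=\sum_{k\ge1}\frac1kp^{1-2k}$ and $\Q(p)=\sum_{k\ge1}\big(\frac1k-\frac1{2k^2}\big)p^{-2k}$. Differentiating term by term,
\begin{equation}\label{eq:series}
0<-\R'(p)=-p\,\Q'(p)=\sum_{k\ge1}\Big(2-\frac1k\Big)p^{-2k}\le p^{-2}+\sum_{k\ge2}\big(p^{1-2k}+p^{-2k}\big)=\frac1{p(p-1)}.
\end{equation}

\emph{Part 1.} Both functions are continuous and strictly decreasing. Both vanish at infinity and diverge logarithmically at $1$. Since $\Q(p)=O(p^{-2})$ at infinity, $\Q$ is integrable.

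\emph{Part 2.} By \eqref{eq:series}, $\Q(t)=\int_t^\infty\big(-\R'(p)/p\big)\dd p$. Substituting $m=\R(p)$ gives the first identity. Because $m<\R(x)$ exactly when $x<\rho(m)$, exchanging the order of integration gives the second:
\[
\int_t^\infty\int_0^{\R(x)}\frac{\dd m}{\rho(m)}\dd x=\int_0^{\R(t)}\frac{\rho(m)-t}{\rho(m)}\dd m.
\]

\emph{Part 3.} With $p=\rho(m)>t$, the logarithm of $e^mw_t(m)$ is $\R(p)+\ln(1-t/p)$. Its derivative in $p$ is $\R'(p)+\frac t{p(p-t)}\ge\R'(p)+\frac1{p(p-1)}\ge0$, by \eqref{eq:series}. The claim follows because $p$ decreases as $m$ increases.
\end{proof}

\section{Proof of Lemma~\ref{lem:myerson}}\label{app:myerson}

Let $y_i(b)$ be the probability that buyer $i$ wins when her value is $b$. By the payment identity of \citet{M} and individual rationality, $y_i$ is non-decreasing and her expected payment at value $b$ is at most
\[
b\,y_i(b)-\int_0^by_i(x)\dd x=\int_0^{y_i(b)}p_s\dd s,\qquad\text{where }p_s=\inf\{x\ge0:y_i(x)>s\}.
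\]
Realize her value as $b_i=V_i(U_i)$. Up to a null set, the event $\{y_i(b_i)>s\}$ has the form $\{U_i\le q_s\}$ for some $q_s\in[0,1]$. On this event $b_i\ge p_s$, so $p_sq_s\le\rr_i(q_s)$, where the product is read as $0$ if $q_s=0$. Her overall expected payment is therefore at most
\[
\int_0^1\rr_i(q_s)\dd s=\int_0^1\Big(\rr_i(0)+\E\big[X_i\mathbf 1\{U_i\le q_s\}\big]\Big)\dd s=\rr_i(0)+\E\big[X_i\,y_i(b_i)\big].
\]
At most one buyer wins, so $\sum_i\E[X_i\,y_i(b_i)]\le\E\max\{0,X_1,\dots,X_n\}$. \qed

\end{document}
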